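# Transport noise from two-scale Navier–Stokes systems: Hölder noise of any exponent and the exact rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Pappalettera derived the Navier–Stokes equations with transport noise and Itô–Stokes drift from a coupled slow–fast system. Their theorem and its later extensions require a fast field that is smoother than Lipschitz, and they give no rate. We prove the limit theorem for noise with an arbitrarily small positive Hölder exponent, including pure friction in dimension three. We upgrade the convergence to the energy norm as long as the limit is a strong solution. For smooth noise and pure friction we prove an error estimate that is uniform in the viscosity. The uniform-in-time error is asymptotic to an explicit multiple of $\sqrt{\varepsilon\log(1/\varepsilon)}$.

## 1. Introduction

### 1.1 The problem

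Let $d\in\{2,3\}$ and $T>0$. Let $H$ be the space of mean-zero, divergence-free $L^2$ vector fields on $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, with norm $\|\cdot\|$, and let $H^s$ be the associated Sobolev scale. We write $\|\cdot\|_p$ for the $L^p$ norm, $P$ for the Leray projector, and $b(\varphi,\psi)=-P(\varphi\cdot\nabla\psi)$. We study

$$
\begin{aligned}
du^\varepsilon&=\big[\nu\Delta u^\varepsilon+b(u^\varepsilon+\varepsilon^{-1/2}y^\varepsilon,u^\varepsilon)\big]dt,\\
dy^\varepsilon&=\big[\nu\Delta y^\varepsilon-\varepsilon^{-1}My^\varepsilon+b(u^\varepsilon+\varepsilon^{-1/2}y^\varepsilon,y^\varepsilon)\big]dt+\varepsilon^{-1/2}dW,
\end{aligned}\tag{1.1}
$$

with $\varepsilon\in(0,1)$ and deterministic data $u_0,y_0\in H$. This is the system of [DP], with $M=-C$ and fast velocity $v^\varepsilon=\varepsilon^{-1/2}y^\varepsilon$.

Throughout, $W=\sum_k\sigma_kW^k$ is a Wiener process in $H$ with trace-class covariance $Q$. The operator $M$ is associated with a densely defined, closed, sectorial form $m$ with domain $\mathcal V$, and $m(\varphi,\varphi)\ge\lambda\|\varphi\|^2$ for some $\lambda>0$. The basic example is pure friction, $M=I$.

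The Ornstein–Uhlenbeck process

$$dY=-\varepsilon^{-1}MY\,dt+\varepsilon^{-1/2}dW,\qquad Y_0=0,$$

has invariant measure $\mu=\mathcal N(0,Q_\infty)$, where $Q_\infty=\int_0^\infty e^{-tM}Qe^{-tM^*}dt$. The limit equation, in Itô form, is

$$du=\big[\nu\Delta u+b(u+\bar r,u)+Su\big]dt+b(M^{-1}dW,u),\qquad u|_{t=0}=u_0,\tag{1.2}$$

where

$$\bar r=\int M^{-1}b(w,w)\,d\mu(w),\qquad \langle S\varphi,\psi\rangle=-\int\langle b(w,\varphi),b(M^{-1}w,\psi)\rangle\,d\mu(w).$$

The field $\bar r$ is the Itô–Stokes drift. If $M$ is self-adjoint and commutes with $Q$, then $Q_\infty=\frac12M^{-1}Q$, and the last two terms of (1.2) form the Stratonovich differential $b(M^{-1}\!\circ dW,u)$.

### 1.2 Previous results

Debussche and Pappalettera [DP, Theorem 5.1] proved that $u^\varepsilon$ is tight in $L^2_tH\cap C_tH^{-\beta}$ and that its limit points solve (1.2). They assume that $M$ is self-adjoint, commutes with $Q$, and dominates $(-\Delta)^\gamma$ for some $\gamma>1/4$. They also assume $\mu(H^s)=1$ for some $s>1+d/2$. For $d=2$ they treat pure friction with noise in $H^4$.

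Debussche and Hofmanová [DH] used rough paths to remove the symmetry, commutation and smoothing assumptions for $d=3$. In particular they allow $M=I$. They require noise in $H^s$ with $s>7/2$. To my knowledge, these are the best available results for (1.1) in dimension three.

Related work also uses spatially regular fields:

- [FP] treats two-dimensional models by Lagrangian methods.
- [LT] and [LS] treat noise that is fractional in time.
- [DHM] treats a prescribed fast Markov field in a bounded domain.
- [DH2] treats a prescribed field with vanishing correlation length, for which the limit is deterministic.

I know of no result for (1.1) with a non-Lipschitz fast field, no rate for $d=3$, and no sharp rate in any dimension.

### 1.3 Results

A **Leray solution** of (1.1) is a progressively measurable pair $(u,y)$, on some stochastic basis carrying $W$, with the following properties. Its paths lie in $C([0,T];H_{\rm weak})\cap L^2_tH^1$, and $y\in L^2_t\mathcal V$. The equations hold when tested against trigonometric polynomials in $H$. Almost surely,

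$$\|u_t\|^2+2\nu\int_0^t\|\nabla u\|^2\le\|u_0\|^2\quad\text{for all }t,\tag{1.3}$$

and, for $s=0$ and almost every $s$, and for all $t\ge s$,

$$\|y_t\|^2+2\int_s^t\Big(\nu\|\nabla y\|^2+\frac{m(y,y)}{\varepsilon}\Big)\le\|y_s\|^2+\frac2{\sqrt\varepsilon}\int_s^t\langle y,dW\rangle+\frac{t-s}\varepsilon\operatorname{Tr}Q.\tag{1.4}$$

Leray solutions of (1.2) are defined in the same way, with (1.3) as the energy inequality.

The usual Galerkin construction [FG] produces Leray solutions of (1.1). Indeed, the approximations satisfy (1.3) and (1.4), and both inequalities pass to the limit by strong convergence in $L^2_tH$ and lower semicontinuity. The definition in [DP] lists only energy bounds, but the key estimate on $y^\varepsilon-Y$ is proved there for Galerkin limits. The stochastic basis may depend on $\varepsilon$.

We assume one of the following two hypotheses. Neither involves any commutation with $Q$.

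**(A)** $M=\chi(-\Delta)^\gamma$ with $\chi>0$ and $0\le\gamma<1$. For some $\alpha_0\in(0,1]$,
$$\sum_k|\sigma_k(x)-\sigma_k(x')|^2\le C|x-x'|^{2\alpha_0}.$$

**(B)** For some $s_0>d/2$ we have $\mu(H^{s_0})=1$, $H^{s_0}\hookrightarrow\mathcal V$, and $|m(\varphi,\psi)|\le C\|\varphi\|_{H^{s_0}}\|\psi\|_{H^1}$. Moreover, $M^{-1}$ is bounded on $H^{s_0}$ and $(M^{-1})^*$ is bounded on $H^{s_0+1}$.

**Theorem 1 (rough noise).** *Fix $\nu>0$ and assume (A) or (B). Let $(u^\varepsilon,y^\varepsilon)$ be any Leray solutions of (1.1). Along every sequence $\varepsilon\to0$, the laws of $(u^\varepsilon,W)$ are tight in*
$$\big(L^2(0,T;H)\cap C([0,T];H^{-\beta})\big)\times C([0,T];H)$$
*for every $\beta>0$. Every limit point is a Leray solution of (1.2).*

The hypotheses of [DP, Theorem 5.1] imply (B), with the exponent $s_0$ used there. Case (B) therefore covers their operators and covariances, and it lowers the threshold $1+d/2$ to $d/2$.

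Case (A) is the main point. Take $M=I$ and the Kraichnan covariance, with eigenvalue $|n|^{-d-2a}$ on the Fourier modes of frequency $n$. For $d=3$, [DH] requires $a>7/2$. Theorem 1 applies for **every $a>0$**, including the Kolmogorov value $a=1/3$. This is the entire finite-energy range, since $\operatorname{Tr}Q=\infty$ for $a\le0$.

A **local solution** $(\bar u,\tau)$ of (1.2) consists of a stopping time $\tau\le T$ and a solution on $[0,\tau]$ that is continuous in $H$, both relative to the augmented filtration of $W$. These are functionals of $W$, so they are defined on the probability space of each $u^\varepsilon$.

**Theorem 2 (energy norm).** *In the setting of Theorem 1, let $(\bar u,\tau)$ be a local solution with paths in $L^2(0,\tau;H^1)\cap L^{8/(4-d)}(0,\tau;L^4)$. Then*
$$\sup_{t\le\tau}\|u^\varepsilon_t-\bar u_t\|^2+\int_0^\tau\|\nabla(u^\varepsilon-\bar u)\|^2dt\longrightarrow0\quad\text{in probability}.$$
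*If $d=2$, such a solution exists with $\tau=T$ for every $u_0\in H$.*

**Theorem 3 (exact rate, uniformly in the viscosity).** *Let $M=I$ and $\sum_k\|\sigma_k\|_{H^5}^2<\infty$. Let $(\bar u,\tau)$ be a local solution of (1.2) with viscosity $\bar\nu\in[0,1]$, such that $\sup_{t\le\tau}\|\bar u_t\|_{H^5}\le K$ for a constant $K$. Then every Leray solution of (1.1) with viscosity $\nu\in(0,1]$ satisfies*

$$\mathbb E\sup_{t\le\tau}\big\|u^\varepsilon_t-\bar u_t+\sqrt\varepsilon\,b(Y_t,\bar u_t)\big\|^2\le C\big(\varepsilon+|\nu-\bar\nu|^2\big),\tag{1.5}$$

*where $C$ depends only on $K,T,Q,\|y_0\|$. In particular,*
$$\sup_t\mathbb E\big[\mathbf 1_{t\le\tau}\|u^\varepsilon_t-\bar u_t\|^2\big]\le C\big(\varepsilon+|\nu-\bar\nu|^2\big).$$
*If $\tau>0$ almost surely and $\nu=\bar\nu+O(\sqrt\varepsilon)$, then*

$$\frac{\sup_{t\le\tau}\|u^\varepsilon_t-\bar u_t\|}{\sqrt{\varepsilon\log(1/\varepsilon)}}-\max_{t\le\tau}\big\|b(Q^{1/2}\,\cdot\,,\bar u_t)\big\|_{\mathcal L(H)}\longrightarrow0\quad\text{in probability}.\tag{1.6}$$

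With $\bar\nu=0$, Theorem 3 derives the three-dimensional Euler equations with transport noise from (1.1), for as long as their solution is smooth. No relation between $\varepsilon\to0$ and $\nu\to0$ is needed. See [G] for local smooth solutions of the Euler and Navier–Stokes equations with transport noise.

We do not treat the quasi-geostrophic and primitive equations of [DP], nor every semigroup generator allowed in [DH]. We prove no rate for rough noise.

### 1.4 Method

The proofs in [DP, DH] rest on an $L^2$ bound for $\varepsilon^{-1/2}(y^\varepsilon-Y)$. This cannot be expected under (A), because the limit $\bar r$ of that quantity is in general only a distribution.

We compare $y^\varepsilon$ instead with a solution $Z$ of the *nonlinear* fast equation with $u^\varepsilon$ removed. At length scale $\sqrt\varepsilon$, transport by the large scales of $Z$ is as strong as viscosity and friction, so it is not a perturbation. However, it drops out of an $L^p$ energy estimate, and the pressure it creates is small. We deduce that, with high probability, $Z$ exists on $[0,T]$ and is stable among Leray solutions, also for $d=3$.

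The other tools are known. We use the perturbed test functions of [PSV, DP] and the weak–strong argument of [Se]. The corrector $R$ of Section 6 also appears in [LT].

**Notation.** Implicit constants do not depend on $\varepsilon$. We write $O_{\mathbb P}(1)$ for "bounded in probability" and $o_{\mathbb P}(1)$ for "tending to zero in probability". The Fourier truncation to frequencies at most $n$ is denoted $\Pi_n$.

All product rules below are obtained by inserting the Fejér means $J_n$ in one factor, applying the finite-dimensional Itô formula, and letting $n\to\infty$. The $J_n$ are self-adjoint finite-rank operators and are contractions on every $L^p$ and $H^s$. We indicate the spaces in which the drift terms are paired.

## 2. Preliminaries

In Sections 2–5 we fix $\nu>0$ and one of the two hypotheses.

- Under (A), set $\theta=1$ and fix $\alpha$ with $0<2\alpha<\alpha_0$.
- Under (B), set $\theta=0$ and fix $\alpha$ with $0<2\alpha<\min(1,s_0-d/2)$.

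Let
$$dX=(\theta\nu\Delta-\varepsilon^{-1}M)X\,dt+\varepsilon^{-1/2}dW,\qquad X_0=0.$$
Thus $X=Y$ under (B).

Under (A), after decreasing $\lambda$, the operator $e^{-tM}$ acts on mean-zero fields as $e^{-\lambda t}$ times convolution with a probability measure. This is clear for $\gamma=0$. For $0<\gamma<1$, the periodic jump kernel $k$ of $M$ is bounded below by some $\lambda>0$. On mean-zero fields, $\lambda-M$ is then the Lévy generator with kernel $k-\lambda$. Consequently $M^{-1}$ is bounded on all $L^p$, Hölder and Sobolev spaces, and

$$\langle M\xi,|\xi|^{p-2}\xi\rangle\ge\lambda\|\xi\|_p^p\qquad(p\ge2,\ \xi\in H^1\cap L^\infty).\tag{2.1}$$

**Lemma 4.** *Let $1\le q<\infty$.*

1. *The fields $X_t$, $Y_t$ and $M^{-1}Y_t$ are bounded in $L^q(\Omega;C^{2\alpha})$, uniformly in $t$ and $\varepsilon$. Likewise, $w$ and $M^{-1}w$ belong to $L^q(\mu;C^{2\alpha})$.*
2. *$X$ has continuous paths in $C^\alpha$, and $\mathbb E\sup_{t\le T}\|X_t\|_{C^\alpha}^q\lesssim\varepsilon^{-1}$.*
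3. *$\sup_t\mathbb E\big(\|X_t-Y_t\|_4^q+\varepsilon\|\nabla X_t\|^2\big)\to0$.*
4. *For every bounded quadratic form $\mathfrak q$ on $H$,*
$$\sup_{t\le T}\Big|\int_0^t\big(\mathfrak q(Y_s)-\mu(\mathfrak q)\big)ds\Big|=o_{\mathbb P}(1).$$

*Proof.* (1) Under (A), the Itô isometry and Jensen's inequality give
$$\mathbb E|X_t(x)-X_t(x')|^2\lesssim|x-x'|^{2\alpha_0}\int_0^\infty e^{-2\lambda s}ds.$$
The same bound holds for $Y_t$ and for $w\sim\mu$. These fields are Gaussian and have zero spatial mean, so Kolmogorov's criterion applies.

Under (B), the covariance of $Y_t$ is at most $Q_\infty$. Hence $Y_t$ and $M^{-1}Y_t$ have uniformly bounded moments in $H^{s_0}\subset C^{2\alpha}$.

(2) For $|t-s|\le\varepsilon$, the equation gives $\mathbb E\|X_t-X_s\|_{H^{-2}}^q\lesssim(|t-s|/\varepsilon)^{q/2}$. For some $\kappa>0$ we have the interpolation inequality
$$\|\varphi\|_{C^\alpha}\lesssim\|\varphi\|_{H^{-2}}^\kappa\|\varphi\|_{C^{2\alpha}}^{1-\kappa}.$$
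Kolmogorov's criterion therefore bounds all moments of $\sup\|X_t\|_{C^\alpha}$ over any interval of length $\varepsilon$. Now sum over $O(1/\varepsilon)$ intervals.

(3) This is immediate under (B). Under (A),
$$\mathbb E\|X_t-Y_t\|^2\le\sum_k\int_0^\infty e^{-2\lambda s}\|(e^{\varepsilon\nu s\Delta}-I)\sigma_k\|^2ds,$$
$$\varepsilon\,\mathbb E\|\nabla X_t\|^2\lesssim\sum_{k,n}\frac{\varepsilon|n|^2}{1+\varepsilon|n|^2}|\hat\sigma_k(n)|^2.$$
Both tend to zero by dominated convergence. Interpolation with (1) gives the $L^4$ statement.

(4) For $s\le t$, with $E=e^{-(t-s)M/\varepsilon}$,
$$\mathbb E[\mathfrak q(Y_t)\mid\mathcal F_s]-\mu(\mathfrak q)=\mathfrak q(EY_s)-\int\mathfrak q(Ew)\,d\mu(w).$$
This is at most $Ce^{-2\lambda(t-s)/\varepsilon}(1+\|Y_s\|^2)$ in absolute value. So for each $t$ the integral in (4) has second moment $O(\varepsilon)$. These integrals are also bounded in $L^2(\Omega;C^{1/2}[0,T])$, which gives uniformity in $t$. ∎

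**Lemma 5.** *The operators $S$ and $b(\bar r,\cdot)$ are bounded from $H^1$ to $H^{-1}$. For $\varphi\in H^1$,*

$$\langle b(\bar r,\varphi),\varphi\rangle=0,\qquad2\langle S\varphi,\varphi\rangle+\sum_k\|b(M^{-1}\sigma_k,\varphi)\|^2=0.\tag{2.2}$$

*Proof.* The bound on $S$ follows from Lemma 4(1). Integrating the time derivative of $M^{-1}e^{-tM}Qe^{-tM^*}(M^{-1})^*$ gives
$$M^{-1}Q_\infty+Q_\infty(M^{-1})^*=M^{-1}Q(M^{-1})^*.$$
For smooth $\varphi$, multiply by $D=b(\cdot,\varphi)\in\mathcal L(H)$ on the left and by $D^*$ on the right, and take traces. This gives the second identity, which extends to $H^1$ by density.

Next, $\bar r=-M^{-1}P\operatorname{div}\int w\otimes w\,d\mu$ belongs to $B^{\alpha-1}_{\infty,\infty}$. Under (B) it even belongs to $H^{s_0-1}$. Hence the antisymmetric matrix $\Phi_{ij}=\Delta^{-1}(\partial_j\bar r_i-\partial_i\bar r_j)$ is bounded, and $\bar r_i=\sum_j\partial_j\Phi_{ij}$. It follows that
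$$\langle b(\bar r,\varphi),\psi\rangle=\sum_{i,j}\int\Phi_{ij}\,\partial_i\varphi\cdot\partial_j\psi.$$
This form is bounded and antisymmetric on $H^1$. ∎

**Lemma 6 (relative energy).** *Let $(u,y)$ be a Leray solution of (1.1). Let $Z$ be adapted and defined up to a stopping time, with paths in $C_tH\cap L^2_tH^1\cap L^\infty_{t,x}$. Under (B), assume also $Z\in L^2_tH^{s_0}$. Suppose that*
$$dZ=\big[\nu\Delta Z-\varepsilon^{-1}MZ+\varepsilon^{-1/2}b(Z,Z)-g\big]dt+\varepsilon^{-1/2}dW$$
*with $g\in L^2_tH^{-1}$. Then $\zeta=y-Z$ satisfies, up to that stopping time and for $s,t$ as in (1.4),*

$$\tfrac12\|\zeta_t\|^2+\int_s^t\Big(\nu\|\nabla\zeta\|^2+\frac\lambda\varepsilon\|\zeta\|^2\Big)\le\tfrac12\|\zeta_s\|^2+\int_s^t\big\langle b(u+\varepsilon^{-1/2}\zeta,Z)+g,\zeta\big\rangle.\tag{2.3}$$

*Proof.* The product rule holds for $\langle y,Z\rangle$ and $\|Z\|^2$, for the following reasons.

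- The field $(u+\varepsilon^{-1/2}y)\cdot\nabla y$ lies in $L^1_{t,x}$, and $J_nZ\to Z$ boundedly and in measure.
- The terms $m(y,J_nZ)$, $m(Z,J_ny)$ and $m(Z,J_nZ)$ converge in $L^1_t$. Under (A) this holds because $H^1\subset\mathcal V$. Under (B) it follows from the assumptions on $m$.
- All other drift terms pair $L^2_tH^{-1}$ with $L^2_tH^1$.

Now expand $\|\zeta\|^2=\|y\|^2-2\langle y,Z\rangle+\|Z\|^2$ and use (1.4). The stochastic integrals cancel, and so do the trace terms. By antisymmetry, the nonlinear terms contribute twice
$$-\langle b(u+\varepsilon^{-1/2}y,y),Z\rangle-\varepsilon^{-1/2}\langle b(Z,Z),y\rangle=\langle b(u+\varepsilon^{-1/2}\zeta,Z),\zeta\rangle.$$
Finally, $m(\zeta,\zeta)\ge\lambda\|\zeta\|^2$. ∎

## 3. The nonlinear fast profile

Fix $p>2d/\alpha$, and set
$$N=\varepsilon^{-\alpha/16},\qquad\delta=\varepsilon^{\alpha/2}N^2=\varepsilon^{3\alpha/8},\qquad\tau_\varepsilon=T\wedge\inf\{t:\|X_t\|_{C^\alpha}\ge N\}.$$
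By Lemma 4(2) with $q$ large, $\mathbb P(\tau_\varepsilon=T)\to1$. By the choice of $p$,

$$\varepsilon^{-d/(2p)}\delta\to0.\tag{3.1}$$

Let $X^\flat$ be the spatial mollification of $X$ at scale $\sqrt\varepsilon$, and put $X^\sharp=X-X^\flat$. On $[0,\tau_\varepsilon]$,

$$\|X\|_\infty+\|X^\flat\|_\infty\lesssim N,\qquad\|X^\sharp\|_\infty+\sqrt\varepsilon\,\|\nabla X^\flat\|_\infty\lesssim\delta/N.\tag{3.2}$$

**Proposition 7.** *Assume (A). For all sufficiently small $\varepsilon$, the equation*

$$\partial_t\xi=\nu\Delta\xi-\varepsilon^{-1}M\xi+\varepsilon^{-1/2}b(X+\xi,X+\xi),\qquad\xi_0=0,\tag{3.3}$$

*has an adapted solution on $[0,\tau_\varepsilon]$ with paths in $C_tL^p\cap L^\infty_{t,x}\cap L^2_tH^1$. With deterministic constants,*
$$\sup_{t\le\tau_\varepsilon}\|\xi_t\|_p\lesssim\delta,\qquad\varepsilon\int_0^{\tau_\varepsilon}\|\nabla\xi\|^2\lesssim\delta^2.$$

*Proof.* **Local existence.** For $r\in\{p,\infty\}$ we have the heat kernel bound
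$$\|e^{\nu t\Delta}P\operatorname{div}F\|_r\lesssim t^{-\frac12-\frac d2(\frac2p-\frac1r)}\|F\|_{p/2}.$$
Both singularities are integrable because $p>2d$. Also, $e^{-tM/\varepsilon}$ is a contraction on every $L^r$ and commutes with $\Delta$.

As in [Ka], Picard iteration gives a unique adapted mild solution in $C_tL^p$, which continues as long as its $L^p$ norm stays bounded. The case $r=\infty$ shows that $\xi$ is bounded on compact subintervals of its lifetime. The nonlinearity then belongs to $L^2_tH^{-1}$, so $\xi\in L^2_tH^1$ and $\partial_t\xi\in L^2_tH^{-1}$. This justifies the chain rule for $\|\xi\|_p^p$.

**Decomposition of the nonlinearity.** The field $X^\flat\cdot\nabla\xi-\xi\cdot\nabla X^\flat$ is divergence-free and has mean zero. Therefore
$$b(X^\flat,\xi)=-X^\flat\cdot\nabla\xi+(I-P)(\xi\cdot\nabla X^\flat).$$
Consequently

$$b(X+\xi,X+\xi)=-X^\flat\cdot\nabla\xi+f+\operatorname{div}G,\tag{3.4}$$

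where
$$f=b(X+\xi,X^\flat)+(I-P)(\xi\cdot\nabla X^\flat),\qquad\operatorname{div}G=b(X^\flat,X^\sharp)+b(X^\sharp+\xi,X^\sharp+\xi).$$
We choose $G$ using the identity $P\operatorname{div}F=\operatorname{div}(F-I\,\Delta^{-1}\operatorname{div}\operatorname{div}F)$. The Calderón–Zygmund inequality and (3.2) give, for $r\in\{2,p\}$,

$$\|f\|_r\lesssim\varepsilon^{-1/2}\delta\,(1+\|\xi\|_r),\qquad\|G\|_r\lesssim\delta+\|\xi\|_{2r}^2.\tag{3.5}$$

**The $L^p$ estimate.** Put
$$a=\|\xi\|_p,\qquad\mathcal E=\int|\xi|^{p-2}|\nabla\xi|^2dx+\varepsilon^{-1}a^p.$$
Test (3.3) with $|\xi|^{p-2}\xi$. This field need not be divergence-free, but the pressure is already included in (3.4). The term $X^\flat\cdot\nabla\xi$ contributes zero. As long as $a\le1$, (2.1) and (3.5) give
$$\frac d{dt}a^p+c\,\mathcal E\le C\varepsilon^{-1}\delta\,a^{p-1}+C\varepsilon^{-1/2}\big(\delta+\|\xi\|_{2p}^2\big)a^{p/2-1}\mathcal E^{1/2}.$$

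The Gagliardo–Nirenberg inequality $\|h\|_4\lesssim\|h\|_2^{1-d/4}\|h\|_{H^1}^{d/4}$, applied to $h=|\xi|^{p/2}$, gives
$$\|\xi\|_{2p}^2\lesssim a^{2-d/2}\mathcal E^{d/(2p)}.$$
Using $a^p\le\varepsilon\mathcal E$, we obtain
$$\frac d{dt}a^p+c\,\mathcal E\le C\varepsilon^{-1/p}\delta\,\mathcal E^{1-1/p}+C\varepsilon^{-d/(2p)}a\,\mathcal E.$$

Choose a small constant $c_0\in(0,1)$. While $a\le c_0\varepsilon^{d/(2p)}$, the last term can be absorbed, and Young's inequality gives
$$\frac d{dt}a^p+c'\varepsilon^{-1}a^p\le C\varepsilon^{-1}\delta^p.$$
Since $a(0)=0$, this implies $a\le C\delta$. By (3.1), $C\delta<\frac12c_0\varepsilon^{d/(2p)}$ for small $\varepsilon$. By continuity, the threshold $c_0\varepsilon^{d/(2p)}$ is never reached. Hence $\xi$ exists on all of $[0,\tau_\varepsilon]$, and $a\lesssim\delta$ there.

**The gradient estimate.** Test (3.3) with $\xi$ and use (3.5) with $r=2$:
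$$\tfrac12\tfrac d{dt}\|\xi\|^2+\nu\|\nabla\xi\|^2\lesssim\varepsilon^{-1}\delta^2+\varepsilon^{-1/2}\delta\|\nabla\xi\|.$$
Young's inequality and integration in time finish the proof. ∎

Define $Z=X+\xi$ under (A) and $Z=Y$ under (B). In both cases $Z_0=0$, and on $[0,\tau_\varepsilon]$,

$$dZ=\big[-\varepsilon^{-1}MZ+\theta\big(\nu\Delta Z+\varepsilon^{-1/2}b(Z,Z)\big)\big]dt+\varepsilon^{-1/2}dW,\qquad\|Z-X^\flat\|_p\lesssim\delta.\tag{3.6}$$

Identities involving $Z$ are derived up to $\tau_\varepsilon$. Statements in probability are read on the event $\{\tau_\varepsilon=T\}$, whose probability tends to one.

Put $\hat Z=M^{-1}Z$ and $[\varphi]=\|\varphi\|_4+\|M^{-1}\varphi\|_4$. Lemma 4 and Proposition 7 give, for every $q<\infty$,

$$
\begin{gathered}
\int_0^T[Z]^q=O_{\mathbb P}(1),\qquad\int_0^T[Z-Y]^q=o_{\mathbb P}(1),\\
\varepsilon\sup_t\|\hat Z_t\|^2+\varepsilon\int_0^T\|\nabla\hat Z\|^2=o_{\mathbb P}(1).
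\end{gathered}\tag{3.7}
$$

## 4. Proof of Theorem 1

We drop the superscript $\varepsilon$ and set $\zeta=y-Z$ and $r=\varepsilon^{-1/2}\zeta$. By (1.3) and the inequality $\|\varphi\|_4\lesssim\|\varphi\|^{1/4}\|\nabla\varphi\|^{3/4}$, the field $u$ is bounded in $L^{8/3}_tL^4$.

### Step 1: the remainder is bounded

Let $\mathcal D=\|\nabla\zeta\|^2+\varepsilon^{-1}\|\zeta\|^2$. We apply Lemma 6 with
$$g=(1-\theta)\big(\nu\Delta Y+\varepsilon^{-1/2}b(Y,Y)\big).$$
Split $Z=X^\flat+(Z-X^\flat)$ and integrate by parts in the second term. Since $\|\zeta\|_{2p/(p-2)}\lesssim\|\zeta\|^{1-d/p}\|\nabla\zeta\|^{d/p}$, (3.2) and (3.6) give
$$\varepsilon^{-1/2}|\langle b(\zeta,Z),\zeta\rangle|\lesssim\varepsilon^{-1}\delta\|\zeta\|^2+\varepsilon^{-1/2}\delta\|\zeta\|^{1-d/p}\|\nabla\zeta\|^{1+d/p}\lesssim\varepsilon^{-d/(2p)}\delta\,\mathcal D.$$
By (3.1), this is absorbed by the left side of (2.3). The other terms satisfy
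$$|\langle b(u,Z),\zeta\rangle|\le\|u\|_4\|Z\|_4\,\mathcal D^{1/2}$$
and, under (B),
$$|\langle g,\zeta\rangle|\lesssim\big(1+\|Y\|_{H^{s_0}}^2\big)\mathcal D^{1/2}.$$
Both coefficients of $\mathcal D^{1/2}$ are $O_{\mathbb P}(1)$ in $L^2(0,T)$. Hence

$$\sup_t\|\zeta_t\|^2+\int_0^T\big(\|\nabla\zeta\|^2+\|r\|^2\big)=O_{\mathbb P}(1).\tag{4.1}$$

In particular, $\zeta=o_{\mathbb P}(1)$ in $L^q_tH$ for every $q<\infty$. By Hölder's inequality,

$$\int_0^T\|\zeta\|_4^{5/2}\lesssim\Big(\int_0^T\|\zeta\|^{10}\Big)^{1/16}\Big(\int_0^T\|\nabla\zeta\|^2\Big)^{15/16}=o_{\mathbb P}(1).\tag{4.2}$$

### Step 2: the weak limit of the remainder

Let $e\in H$ be a trigonometric polynomial and put $\varphi=(M^{-1})^*e$. This field is smooth under (A) and belongs to $H^{s_0+1}$ under (B). By density it is an admissible test function, with $\Delta\varphi\in H$ and $\nabla\varphi\in L^\infty$. Also $m(r,\varphi)=\langle r,e\rangle$.

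Subtracting (3.6) from the equation for $y$ gives
$$
\begin{aligned}
\int_0^t\langle r,e\rangle={}&\int_0^t\langle b(y,y)-\theta b(Z,Z),\varphi\rangle\\
&+\sqrt\varepsilon\Big[\langle\zeta_0-\zeta_t,\varphi\rangle+\int_0^t\big(\nu\langle y-\theta Z,\Delta\varphi\rangle+\langle b(u,y),\varphi\rangle\big)\Big].
\end{aligned}
$$
The bracket is $O_{\mathbb P}(1)$, uniformly in $t$. Both $y-Y$ and $Z-Y$ are $o_{\mathbb P}(1)$ in $L^2_tH$. Lemma 4(4) therefore gives

$$\sup_t\Big|\int_0^t\langle r-(1-\theta)\bar r,e\rangle\Big|=o_{\mathbb P}(1).\tag{4.3}$$

### Step 3: the corrector

Fix a trigonometric polynomial $h\in H$, and let
$$\ell(\varphi,\psi)=\langle b(\varphi,\psi),h\rangle=\int(\varphi\cdot\nabla h)\cdot\psi.$$
This form is bounded on $H^j\times H^{-j}$ for $j\in\{-1,0,1\}$. Since $P$ is bounded on $L^4$,

$$|\ell(\varphi,b(\varphi',\psi))|\lesssim\|\varphi\|_4\|\varphi'\|_4\|\nabla\psi\|.\tag{4.4}$$

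Define $\Psi(z)\in H^{-1}$ by
$$\langle\Psi(z),\psi\rangle=\theta\,\ell(M^{-1}b(z,z),\psi)+\ell(M^{-1}z,b(z,\psi)).$$
Then $\Psi$ is quadratic, and

$$\|\Psi(z)-\Psi(z')\|_{H^{-1}}\lesssim([z]+[z'])\,[z-z'].\tag{4.5}$$

We apply the product rule to $\sqrt\varepsilon\,\ell(\hat Z,u)$, using
$$\partial_tu=\nu\Delta u+b(u+r+\varepsilon^{-1/2}Z,u),$$
$$\sqrt\varepsilon\,d\hat Z=\big[-\varepsilon^{-1/2}Z+\theta\nu\sqrt\varepsilon\,\Delta\hat Z+\theta M^{-1}b(Z,Z)\big]dt+M^{-1}dW.$$
This is legitimate. The drift of $\hat Z$ lies in $L^2_tH^{-1}$, while $\partial_tu\in L^2_tH^{-1}+L^{8/7}_tL^{4/3}$ and $\hat Z\in L^2_tH^1\cap L^8_tL^4$.

Add the resulting identity to the equation for $\langle u,h\rangle$. The singular terms $\pm\varepsilon^{-1/2}\ell(Z,u)$ cancel, and we obtain

$$\langle u_t-u_0,h\rangle=\int_0^t\big[\nu\langle u,\Delta h\rangle+\ell(u+r,u)+\langle\Psi(Y),u\rangle\big]+\int_0^t\ell(M^{-1}dW,u)+\mathcal R_t,\tag{4.6}$$

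where
$$
\begin{aligned}
\mathcal R_t={}&-\sqrt\varepsilon\,\ell(\hat Z_t,u_t)+\nu\sqrt\varepsilon\int_0^t\big[\theta\,\ell(\Delta\hat Z,u)+\ell(\hat Z,\Delta u)\big]\\
&+\int_0^t\langle\Psi(Z)-\Psi(Y),u\rangle+\int_0^t\ell\big(\hat Z,b(\sqrt\varepsilon\,u+\zeta,u)\big).
\end{aligned}
$$
The first three terms are $o_{\mathbb P}(1)$, uniformly in $t$, by (1.3), (3.7) and (4.5). By (4.4), the last term is at most
$$C\|\hat Z\|_{L^{10}_tL^4}\,\|\sqrt\varepsilon\,u+\zeta\|_{L^{5/2}_tL^4}\,\|\nabla u\|_{L^2_tL^2},$$
which is $o_{\mathbb P}(1)$ by (4.2). Thus $\sup_t|\mathcal R_t|=o_{\mathbb P}(1)$.

### Step 4: tightness

The drift integrand in (4.6) is $O_{\mathbb P}(1)$ in $L^{4/3}(0,T)$, so its integral is $O_{\mathbb P}(1)$ in $C^{1/4}[0,T]$. The quadratic variation of the martingale has derivative at most $C_h\|u_0\|^2\operatorname{Tr}Q$. Hence every Fourier coefficient of $u$ is tight in $C[0,T]$ along any sequence $\varepsilon\to0$.

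By (1.3), $(I-\Pi_n)u$ is $O(n^{-1})$ in $L^2_tH$ and $O(n^{-\beta})$ in $C_tH^{-\beta}$, with deterministic constants. This proves the tightness assertion.

### Step 5: averaging

Define $F_t\in H^{-1}$ by
$$\langle F_t,\psi\rangle=\ell(r_t,\psi)+\langle\Psi(Y_t),\psi\rangle-\langle b(\bar r,\psi)+S\psi,h\rangle.$$
It is $O_{\mathbb P}(1)$ in $L^2_tH^{-1}$, and it has two further properties.

*(i) For each trigonometric polynomial $e\in H$, $\ \sup_t\big|\int_0^t\langle F,e\rangle\big|=o_{\mathbb P}(1)$.*

Indeed, $z\mapsto\langle\Psi(z),e\rangle$ is a bounded quadratic form on $H$, with $\mu$-average $\theta\,\ell(\bar r,e)+\langle Se,h\rangle$. Apply Lemma 4(4) to this form, and apply (4.3) to $\ell(r,e)$.

*(ii) As $n\to\infty$, $\|(I-\Pi_n)F\|_{L^2_tH^{-1}}\to0$ in probability, uniformly for small $\varepsilon$.*

The contribution of $r$ is at most $Cn^{-1}\|r\|_{L^2_tH}$, and the last term of $F$ is a fixed element of $H^{-1}$. For the middle term, note that the set $\{z:\|z\|_{C^\alpha}+\|M^{-1}z\|_{C^\alpha}\le1\}$ is precompact for the norm $[\cdot]$. By (4.5) and homogeneity, there are constants $c_n\to0$ such that
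$$\|(I-\Pi_n)\Psi(z)\|_{H^{-1}}\le c_n\big(\|z\|_{C^\alpha}+\|M^{-1}z\|_{C^\alpha}\big)^2.$$
Lemma 4(1) now gives (ii).

These properties imply $\sup_t\big|\int_0^t\langle F,u\rangle\big|=o_{\mathbb P}(1)$. By (ii) and (1.3), we may replace $u$ by $\Pi_nu$ with an error that is arbitrarily small in probability. By Step 4, we may then replace $\Pi_nu$ by its piecewise constant approximation on a fixed fine time grid. What remains is a finite sum of the integrals in (i), with bounded coefficients.

Therefore, uniformly in $t$,

$$\langle u_t-u_0,h\rangle=\int_0^t\langle\nu\Delta u+b(u+\bar r,u)+Su,h\rangle+\int_0^t\ell(M^{-1}dW,u)+o_{\mathbb P}(1).\tag{4.7}$$

### Step 6: passage to the limit

Take a subsequence that converges in law, and Skorokhod copies $(u^{(n)},W^{(n)})\to(u,W)$ that converge almost surely. By (1.3), $u^{(n)}\to u$ also weakly in $L^2_tH^1$ and in $C([0,T];H_{\rm weak})$, and $u$ satisfies (1.3). Independence of future increments from the past is preserved in the limit. Hence $W$ is a $Q$-Wiener process for the filtration generated by $(u,W)$.

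The quadratic term in (4.7) converges by strong convergence in $L^2_tH$. The linear terms converge by Lemma 5 and weak convergence in $L^2_tH^1$.

For the stochastic term we use [DGT, Lemma 2.1]. It states that if Wiener processes converge uniformly in probability, and adapted integrands converge in probability in $L^2_t$ for the Hilbert–Schmidt norm, then the integrals converge in probability in $L^2_t$. It applies because $\ell$ is bounded on $H\times H$.

Thus the weak form of (1.2) holds for almost every $t$, and for every $t$ by continuity. ∎

## 5. Proof of Theorem 2

**Weak–strong uniqueness.** Let $u$ be a Leray solution of (1.2) driven by the same $W$ as $\bar u$. Since $\bar u\in L^4_tL^4$, its drift lies in $L^2_tH^{-1}$. The product rule and (2.2) show that $\bar u$ satisfies (1.3) with equality on $[0,\tau]$.

The product rule also applies to $\langle u,\bar u\rangle$. The only new pairing is $\int(u\cdot\nabla u)\cdot\bar u$. It is controlled by $u\in L^{8/d}_tL^4$, $\nabla u\in L^2_{t,x}$ and $\bar u\in L^{8/(4-d)}_tL^4$.

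The martingale terms cancel by antisymmetry of $b$. The terms containing $\bar r$, $S$ and the cross-variation cancel by polarizing (2.2). Hence $w=u-\bar u$ satisfies
$$\tfrac12\|w_t\|^2+\nu\int_0^t\|\nabla w\|^2\le\int_0^t|\langle b(w,\bar u),w\rangle|\lesssim\int_0^t\|\bar u\|_4\|w\|^{1-d/4}\|\nabla w\|^{1+d/4}.$$
Young's and Gronwall's inequalities give $u=\bar u$ on $[0,\tau]$.

If $d=2$, every Leray solution of (1.2) belongs to $L^4_tL^4$. By the same product rule it satisfies the energy equality, so it is continuous in $H$. The argument above then gives pathwise uniqueness, and Theorem 1 gives weak existence. By the Yamada–Watanabe theorem [Ku], there is a solution on $[0,T]$ adapted to $W$.

**Convergence.** Take any sequence $\varepsilon\to0$ and Skorokhod copies along a subsequence, as in Step 6. Let $(\bar u^{(n)},\tau^{(n)})$ be the local solution evaluated at $W^{(n)}$.

The $W^{(n)}$ have the same law and converge almost surely. By Lusin's theorem, every measurable functional of $W^{(n)}$ with values in a Polish space converges in probability to the same functional of $W$. So along a further subsequence, almost surely,
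$$\tau^{(n)}\to\tau,\qquad\bar u^{(n)}_{\cdot\wedge\tau^{(n)}}\to\bar u_{\cdot\wedge\tau}\ \text{ in }C_tH,\qquad\mathbf 1_{[0,\tau^{(n)}]}\bar u^{(n)}\to\mathbf 1_{[0,\tau]}\bar u\ \text{ in }L^2_tH^1.$$

Put $w^{(n)}=u^{(n)}-\bar u^{(n)}$. The energy inequality for $u^{(n)}$ and the energy equality for $\bar u^{(n)}$ give, for $t\le\tau^{(n)}$,
$$\|w^{(n)}_t\|^2+2\nu\int_0^t\|\nabla w^{(n)}\|^2\le-2\langle w^{(n)}_t,\bar u^{(n)}_t\rangle-4\nu\int_0^t\langle\nabla w^{(n)},\nabla\bar u^{(n)}\rangle.$$
We know that $u^{(n)}\to u$ in $C([0,T];H_{\rm weak})$ and weakly in $L^2_tH^1$, and that $u=\bar u$ on $[0,\tau]$. Hence the right side tends to zero uniformly for $t\le\tau^{(n)}$. Since the original sequence was arbitrary, the theorem follows. ∎

## 6. Proof of Theorem 3

In this section constants are independent of $\nu$ and $\bar\nu$. We may assume that $\varepsilon$ is small. Write $L_\varphi=b(\varphi,\cdot)$ and $L_k=L_{\sigma_k}$. Since $M=I$,
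$$S=\tfrac12\sum_kL_k^2,\qquad\bar r=\tfrac12\sum_kb(\sigma_k,\sigma_k).$$
We use the product estimate $\|b(\varphi,\psi)\|_{H^j}\lesssim\|\varphi\|_{H^{\max(j,2)}}\|\psi\|_{H^{j+1}}$ for integers $j\ge0$.

Define $R$ and $\Lambda$ by
$$\varepsilon\,\partial_tR=-R+b(Y,Y),\quad R_0=0,\qquad\Lambda=1+\|Y\|_{H^5}+\|R\|_{H^4}.$$
For every $q<\infty$ we have $\sup_t\mathbb E\Lambda_t^q\lesssim1$. Splitting $[0,T]$ into intervals of length $\varepsilon$, and using $\sup_t\|R_t\|_{H^4}\lesssim\sup_t\|Y_t\|_{H^5}^2$, also gives $\mathbb E\sup_t\Lambda_t^q\lesssim\varepsilon^{-1}$. Let
$$\tau'=\tau\wedge\inf\{t:\Lambda_t\ge\varepsilon^{-1/8}\}.$$
Then $\mathbb P(\tau'<\tau)=O(\varepsilon^q)$ for every $q$.

### Step 1: the fast variable

Put $Z=Y+\sqrt\varepsilon R$, $\zeta=y^\varepsilon-Z$ and $\rho=\varepsilon^{-1/2}\zeta$. Lemma 6 applies with $\lambda=1$ and
$$g=\nu\Delta Z+\varepsilon^{-1/2}\big(b(Z,Z)-b(Y,Y)\big).$$
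We have $\|g\|+\|b(u^\varepsilon,Z)\|\lesssim\Lambda^2$. On $[0,\tau']$ we also have $\varepsilon^{-1/2}\|\nabla Z\|_\infty\le1/(4\varepsilon)$. Discarding the viscous term in (2.3), we obtain
$$\|\zeta_t\|^2+\varepsilon^{-1}\int_s^t\|\zeta\|^2\le\|\zeta_s\|^2+C\varepsilon\int_s^t\Lambda^4.$$
This holds for $s=0$ and almost every $s$. It is therefore a differential inequality in the sense of distributions, with initial value at most $\|y_0\|^2$. Hence, for almost every $t\le\tau'$,
$$\|\zeta_t\|^2\le e^{-t/\varepsilon}\|y_0\|^2+C\varepsilon\int_0^te^{-(t-s)/\varepsilon}\Lambda_s^4\,ds.$$
The last term has expectation $O(\varepsilon^2)$. It follows that

$$\mathbb E\Big(\int_0^{\tau'}\|\rho\|\,dt\Big)^2\lesssim\varepsilon.\tag{6.1}$$

### Step 2: an approximate slow variable

Put
$$V=R+\tfrac12b(Y,Y),\qquad B=-L_Y+\sqrt\varepsilon\,\big(\tfrac12L_Y^2-L_V\big),\qquad U=\bar u+\sqrt\varepsilon\,B\bar u.$$
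Then $\|B\psi\|_{H^j}\lesssim\Lambda^2\|\psi\|_{H^{j+2}}$ for $0\le j\le3$. In particular, $\|U\|_{H^3}\lesssim1$ on $[0,\tau']$. Also $U_0=u_0$.

Itô's formula gives
$$\varepsilon\,dV=(\bar r-R)\,dt+\tfrac{\sqrt\varepsilon}2\sum_k\big(b(\sigma_k,Y)+b(Y,\sigma_k)\big)dW^k,$$
and therefore
$$\sqrt\varepsilon\,dB=\big[\varepsilon^{-1/2}L_Y-L_Y^2+S+L_R-L_{\bar r}\big]dt+\sum_k\big(-L_k+\sqrt\varepsilon B_k\big)dW^k,$$
where
$$B_k=\tfrac12\big(L_kL_Y+L_YL_k-L_{b(\sigma_k,Y)+b(Y,\sigma_k)}\big).$$

Let $\mathcal A=\bar\nu\Delta\bar u+b(\bar u+\bar r,\bar u)+S\bar u$ be the drift of $\bar u$. It is bounded in $H^3$. The cross-variation of $\sqrt\varepsilon B$ and $\bar u$ is $\big(-2S\bar u+\sqrt\varepsilon\sum_kB_kL_k\bar u\big)dt$. So the terms $S\bar u$, $L_{\bar r}\bar u$ and $L_k\bar u\,dW^k$ all cancel in $dU$, leaving
$$
\begin{aligned}
dU={}&\big[\bar\nu\Delta\bar u+b(\bar u,\bar u)+\varepsilon^{-1/2}L_Y\bar u-L_Y^2\bar u+L_R\bar u\big]dt\\
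&+\sqrt\varepsilon\Big[B\mathcal A+\sum_kB_kL_k\bar u\Big]dt+\sqrt\varepsilon\sum_k(B_k+BL_k)\bar u\,dW^k.
\end{aligned}
$$

On the other hand, $\|U-\bar u\|_{H^3}\lesssim\sqrt\varepsilon\Lambda^2$, and
$$\varepsilon^{-1/2}L_YU=\varepsilon^{-1/2}L_Y\bar u-L_Y^2\bar u+\sqrt\varepsilon\,L_Y\big(\tfrac12L_Y^2-L_V\big)\bar u.$$
Hence, on $[0,\tau']$,

$$dU=\big[\nu\Delta U+b(U+\varepsilon^{-1/2}Y+R,U)+f\big]dt+\sum_kf_k\,dW^k,\tag{6.2}$$

with

$$\|f\|\lesssim\sqrt\varepsilon\,\Lambda^3+|\nu-\bar\nu|,\qquad\sum_k\|f_k\|^2\lesssim\varepsilon\Lambda^4.\tag{6.3}$$

### Step 3: proof of (1.5)

Let $w=u^\varepsilon-U$. The field advecting $u^\varepsilon$ differs from the advecting field in (6.2) by $w+\rho$. Since $U$ is bounded in $H^3$, the product rule applies to $\langle u^\varepsilon,U\rangle$ and $\|U\|^2$. Together with (1.3), it gives, for $t\le\tau'$,
$$\|w_t\|^2\le\int_0^t\Big[2\langle b(w+\rho,U)-f,w\rangle+\sum_k\|f_k\|^2\Big]+\mathcal M_t,$$
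where $\mathcal M_t=-2\sum_k\int_0^t\langle w,f_k\rangle\,dW^k$.

Let $w^*=\sup_{t\le\tau'}\|w_t\|$, which is a bounded random variable. Since $\|\nabla U\|_\infty\lesssim1$, Gronwall's and Young's inequalities give
$$(w^*)^2\lesssim\Big(\int_0^{\tau'}\big(\|\rho\|+\|f\|\big)\Big)^2+\int_0^{\tau'}\sum_k\|f_k\|^2+\sup_{t\le\tau'}|\mathcal M_t|.$$
By the Burkholder–Davis–Gundy inequality and (6.3),
$$\mathbb E\sup_{t\le\tau'}|\mathcal M_t|\lesssim\sqrt\varepsilon\,\big(\mathbb E(w^*)^2\big)^{1/2}.$$
With (6.1) and (6.3), we conclude that $\mathbb E(w^*)^2\lesssim\varepsilon+|\nu-\bar\nu|^2$.

The field in (1.5) equals $w+\varepsilon(\frac12L_Y^2-L_V)\bar u$. The second term contributes at most $C\varepsilon^2\,\mathbb E\sup_t\Lambda_t^4\lesssim\varepsilon$.

On the event $\{\tau'<\tau\}$, the field in (1.5) has norm at most $C\sup_t\Lambda_t$. By the Cauchy–Schwarz inequality, this event contributes $O(\varepsilon)$. This proves (1.5). The fixed-time bound follows because $\sup_t\mathbb E\|Y_t\|^2\lesssim1$.

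### Step 4: proof of (1.6)

Put $l_\varepsilon=\sqrt{\log(1/\varepsilon)}$. By (1.5), it suffices to prove

$$l_\varepsilon^{-1}\sup_{t\le\tau}\|b(Y_t,\bar u_t)\|\longrightarrow\max_{t\le\tau}\|b(Q^{1/2}\,\cdot\,,\bar u_t)\|_{\mathcal L(H)}\quad\text{in probability}.\tag{6.4}$$

This statement involves only $W$, so we work on a single probability space. We first show that, for deterministic $D\in\mathcal L(H)$ and any interval $\mathcal I\subset[0,T]$ of positive length,

$$l_\varepsilon^{-1}\sup_{t\in\mathcal I}\|DY_t\|\longrightarrow\|DQ^{1/2}\|_{\mathcal L(H)}\quad\text{in probability}.\tag{6.5}$$

We use a classical fact [LLR, Chapter 12]. The maximum modulus of a stationary scalar Ornstein–Uhlenbeck process of variance $v$, over a time interval of length $\mathsf T\to\infty$, is asymptotic in probability to $\sqrt{2v\log\mathsf T}$.

In the time variable $t/\varepsilon$, the process $\langle DY_t,\varphi\rangle$ is of this type up to a decaying initial term, with $v=\frac12\|Q^{1/2}D^*\varphi\|^2$. Optimizing over unit vectors $\varphi$ gives the lower bound in (6.5). If $D$ has finite rank, a finite net in the unit sphere of its range gives the upper bound.

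For general $D$ we must control the tail $(I-\Pi_n)Y$. Let $\kappa_n=\sum_k\|(I-\Pi_n)\sigma_k\|^2$. If $\kappa_n=0$, the tail vanishes. Otherwise set
$$z_s=\frac{\|(I-\Pi_n)Y_{\varepsilon s}\|^2}{2\kappa_n}.$$
This process has drift $\frac12-2z$, and its quadratic variation has derivative at most $2z$. So $e^z$ has drift at most $e^z(\frac12-z)\le\frac12$. The maximal inequality for nonnegative supermartingales gives
$$\mathbb P\Big(\sup_{t\le T}\|(I-\Pi_n)Y_t\|>2\sqrt{\kappa_n}\,l_\varepsilon\Big)\le\varepsilon^2\Big(1+\frac T{2\varepsilon}\Big)\to0.$$
Since $\kappa_n\to0$ and $D\Pi_nQ^{1/2}\to DQ^{1/2}$ in norm, (6.5) follows.

From any sequence $\varepsilon\to0$, extract a subsequence along which (6.5) holds almost surely for the following countable family: all intervals with endpoints in $T\mathbb Q\cap[0,T]$, and the operators $D=I$ and $D=b(\cdot,\psi)$ with $\psi$ in a countable dense subset of $H^3$.

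By interpolation, $\bar u$ is continuous in $H^3$. Moreover,
$$\|b(Y_t,\bar u_t-\psi)\|\lesssim\|Y_t\|\,\|\bar u_t-\psi\|_{H^3}.$$
Covering $[0,\tau]$ by finitely many short intervals from the family gives the upper bound in (6.4). Since $\tau>0$, we can choose such an interval inside $[0,\tau]$ and arbitrarily close to a maximizer of the right side. This gives the lower bound. ∎
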